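\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\Wr}{\mathop{\rm Wr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}

\begin{document}
\title{Exact flux to a spherical trap in odd dimensions and the Milne length in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles making isotropic discrete-time jumps are absorbed by a sphere. For an arbitrary distribution of jumps shorter than the diameter, we obtain the flux and the density profile exactly, at every time step and in every odd dimension. The generating function of the flux is a ratio of two Adler--Moser polynomials. This gives the effective trap radius in closed form and the long-time flux to all orders. In even dimensions we determine the Milne extrapolation length to all orders in the curvature of the trap.
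\end{abstract}
\maketitle

\section{Introduction}

The rate of a diffusion-limited reaction is usually modelled, following Smoluchowski \cite{Smolu}, by the flux of independent particles to an absorbing sphere of radius $R$. Let the particles be Brownian, with diffusion coefficient $D$ and uniform initial density $\rho_0$. In dimension $d\ge3$ their density then tends to $\rho_0[1-(R/r)^{d-2}]$ and the flux tends to $d(d-2)\omega_dD\rho_0R^{d-2}$, where $\omega_d$ is the volume of the unit ball.

Now let each particle make one isotropic jump per unit time, and be absorbed when it lands inside the sphere. Throughout, the jump length has an arbitrary distribution on $(0,\ell]$, with $\ell<2R$. One Cartesian component of a jump then has an even density $f$, with Fourier transform $\hat f$, variance $\sigma^2=2D$ and fourth moment $\mu_4$. We write $S_n$ for the one-dimensional walk with step density $f$, $\rho_n(r)$ for the particle density after $n$ steps, and $\Phi_n$ for the number of particles absorbed at step $n$.

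For $d=3$, Ziff, Majumdar and Comtet \cite{ZMC}, building on Refs.\ \cite{Ziff1,MCZ}, proved that
\begin{equation}
\Phi_n\approx4\pi D\rho_0(R-\epsilon)\left[1+\frac{R-\epsilon}{\sqrt{\pi Dn}}\right]
\label{zmc}
\end{equation}
for large $n$. The Milne extrapolation length $\epsilon$ is
\begin{equation}
\epsilon=-\frac1\pi\int_0^\infty\frac{dk}{k^2}\,\Lambda(k),\qquad
\Lambda(k)=\ln\frac{1-\hat f(k)}{Dk^2}.
\label{eps}
\end{equation}
Their method needs the radial equation to be a convolution, which is the case only for $d=1$ and $d=3$. They left open the density profile and the flux in other dimensions, and asked whether the Milne length can be computed for $d>3$.

Their sequel \cite{ZMC2} is again three-dimensional. For other geometries, corrections of first order in the step length are known for discretized diffusions \cite{GM} and for planar harmonic measure \cite{JK}. A recent matching method gives leading-order results for isotropic jumps in any dimension \cite{KBV}. To our knowledge there has been no exact solution for $d\neq1,3$.

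Our solution is expressed through the Burchnall--Chaundy, or Adler--Moser, polynomials \cite{BC,AM}. Define polynomials $p_j(x)$ by
\begin{equation}
\exp(xu+t_3u^3+t_5u^5+\cdots)=\sum_{j\ge0}p_j(x)\,u^j .
\label{pj}
\end{equation}
With $\Wr$ the Wronskian in $x$, put
\begin{equation}
W_k=\Wr(p_1,p_3,\ldots,p_{2k-1}),\qquad
\Theta_k=W_k\prod_{i=1}^k(2i-1)!!\,,
\label{theta}
\end{equation}
and $W_k=\Theta_k=1$ for $k=0,-1$. Then $\Theta_k(x,t_3,t_5,\ldots)$ is monic in $x$, of degree $k(k+1)/2$. For example,
\[
\Theta_1=x,\quad \Theta_2=x^3-3t_3,\quad \Theta_3=x^6-15t_3x^3+45t_5x-45t_3^2 .
\]
The jump distribution enters through two sequences indexed by odd $j$:
\begin{eqnarray}
t_j(s)&=&\frac1{2\,j!}\sum_{n\ge1}\frac{s^n}{n}\,E|S_n|^j, \label{tj}\\
\eta_j&=&\frac{(-1)^{(j-1)/2}}{\pi}\int_0^\infty\frac{dk}{k^{j+1}}\,[\Lambda(k)-\Lambda_{j-1}(k)]. \label{etaj}
\end{eqnarray}
Here $\Lambda_{j-1}$ is the Taylor polynomial of $\Lambda$ at $0$ of degree $j-1$. In particular $\eta_1=-\epsilon$.

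For $d\ge3$ we define the effective radius $R_*$, and with it the Milne length $R-R_*$, by the stationary profile at large $r$:
\begin{equation}
\rho_\infty(r)=\rho_0\left[1-(R_*/r)^{d-2}\right]+\cO(e^{-\gamma r}),\qquad\gamma>0.
\label{far}
\end{equation}
We shall see that the stationary flux is then
\begin{equation}
\Phi_\infty=d(d-2)\,\omega_dD\rho_0R_*^{d-2}.
\label{statflux}
\end{equation}
For $d=2$, $R_*$ is defined by the stationary solution that grows like $\ln(r/R_*)$. Writing $d=2m+1$, we prove the following four results.

(i) In every odd dimension $d\ge3$, for $0<s<1$,
\begin{equation}
\omega_dR^d+\frac1{\rho_0}\sum_{n\ge1}\Phi_ns^n
=\omega_d\,\frac{\Theta_{m+1}}{\Theta_{m-1}}\Big(R+t_1(s),t_3(s),t_5(s),\ldots\Big).
\label{main}
\end{equation}
Thus each $\Phi_n$ is an explicit polynomial in the moments $E|S_k|^j$ with $k\le n$ and odd $j\le d$. The density at all times is given by Eq.\ (\ref{profile}) below.

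(ii) In every odd dimension $d\ge3$ the effective radius and the stationary density just outside the surface are exactly
\begin{equation}
R_*^{d-2}=\frac{\Theta_m}{\Theta_{m-2}},\qquad
\frac{\rho_\infty(R^+)}{\rho_0}=\frac{(d-2)\,\sigma}{\sqrt2\,R^m}\,\frac{\Theta_{m-1}}{\Theta_{m-2}},
\label{radius}
\end{equation}
with the polynomials evaluated at $(R-\epsilon,\eta_3,\eta_5,\ldots)$. For $d=3$ these are the results of Ref.\ \cite{MCZ}. With $x=R-\epsilon$, the next two cases are
\begin{equation}
\begin{array}{ll}
R_*^3=x^3-3\eta_3 & (d=5),\\[2pt]
R_*^5=x^5-15\eta_3x^2+45\eta_5-45\eta_3^2/x\quad & (d=7).
\end{array}
\label{d57}
\end{equation}

(iii) In every odd dimension $d\ge3$ the flux has the complete asymptotic expansion
\begin{equation}
\Phi_n\sim\Phi_\infty\left[1+\frac1{\Gamma(d/2)}\left(\frac{R_*^2}{4Dn}\right)^{d/2-1}
\left(1+\frac{a_1}{n}+\frac{a_2}{n^2}+\cdots\right)\right].
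\label{long}
\end{equation}
All the $a_i$ are generated by the closed expression (\ref{Vodd}). Equation (\ref{zmc}) consists of the first two terms for $d=3$.

(iv) In every dimension $d\ge2$, even or odd, put $\alpha=(d-1)(d-3)/4$ and $x=R-\epsilon$. As $R\to\infty$,
\begin{equation}
R_*\sim x+\sum_{k\ge2}c_k(\alpha)\,x^{-k}.
\label{series}
\end{equation}
Here $c_k$ is the unique polynomial of degree at most $k/2$ whose value at $\alpha=i(i-1)$, for $i=1,\ldots,\lfloor k/2\rfloor+1$, is the coefficient of $x^{-k}$ in $(\Theta_i/\Theta_{i-2})^{1/(2i-1)}$ at $t_j=\eta_j$. Explicitly,
\begin{equation}
R_*=x-\frac{\alpha\,\eta_3}{2x^2}+\frac{3\alpha(\alpha-2)\,\eta_5}{8x^4}
-\frac{\alpha(2\alpha-3)\,\eta_3^2}{2x^5}+\cO(x^{-6}).
\label{explicit}
\end{equation}
In particular the Milne length has no $1/R$ correction in any dimension.

Several ingredients have precedents. The reduction of free random flights in odd dimensions to one dimension is known \cite{GP}. The leading correction in Eq.\ (\ref{long}), written in terms of the capacity $\Phi_\infty/\rho_0$, has the form familiar from potential theory \cite{Spitzer,Port}. The magnitude of an odd-dimensional ball, which is a capacity for the particular kernel $e^{-r}$, is rational in $R$ \cite{BaC} and is a ratio of determinants with the same degrees as in Eq.\ (\ref{main}) \cite{Will}. Interpolation of the $\Theta_k$ in their index also occurs in the generalized Br\'ezin--Gross--Witten model \cite{Alex}.

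Section 2 sets up the integral equation and its projection on a line. Results (i) to (iv) are proved, in that order, in sections 3 to 6. Section 7 concludes, and two calculations are given in the Appendix.

\section{The integral equation and its projection on a line}

Let $P$ be the operator that averages a function over one jump. Then $\rho_n=0$ for $r\le R$, and
\begin{equation}
\rho_n=P\rho_{n-1}\quad(r>R),\qquad \Phi_n=\int_{r\le R}P\rho_{n-1}\,d\vec r .
\label{evol}
\end{equation}
Let $T\ge0$ be the first time at which a particle started from $\vec r$ is in the trap. Since the jumps are symmetric, $\rho_n(r)=\rho_0\,{\rm Prob}(T>n)$ and $\Phi_n=\rho_0\int{\rm Prob}(T=n)\,d\vec r$. We need three tools.

The first is projection, for integer $m\ge1$. The integral of a bounded, rapidly decaying radial function $h$ over the hyperplane with first coordinate $y$ is
\begin{equation}
g(y)=\frac{2\pi^m}{(m-1)!}\int_{|y|}^\infty h(r)\,(r^2-y^2)^{m-1}\,r\,dr .
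\label{radon}
\end{equation}
This function is of class $C^{m-1}$, and $h=(-2\pi)^{-m}\cD^mg$, where $\cD=y^{-1}d/dy$. The projection of $Ph$ is the convolution $f*g$. Therefore
\begin{equation}
P\,\cD^mG=\cD^m(f*G)
\label{commute}
\end{equation}
for any even function $G$ that has compact support away from $0$ and $m$ bounded weak derivatives. Both sides involve $G$ only within distance $\ell$ of the point considered, so the support need not be bounded.

The second tool is the Wiener--Hopf factorization. Let $\tau$ be the first time at which $S_n<0$, and let $H=-S_\tau$. This ladder height lies in $(0,\ell]$ and has a density. Put
\[
A(u,s)=1-E[s^\tau e^{-uH}],\qquad M(u)=E[e^{uS_1}].
\]
The classical identities \cite[Ch.\ XII, XVIII]{Feller} are $A(u,s)A(-u,s)=1-sM(u)$ for $0<s\le1$ and, for $u>0$ and $s<1$,
\begin{eqnarray}
\ln A(u,s)&=&-\sum_{n\ge1}\frac{s^n}{n}E[e^{-uS_n};S_n>0]\nonumber\\
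&=&\frac u{2\pi}\int_{-\infty}^\infty\frac{\ln[1-s\hat f(k)]}{k^2+u^2}\,dk .
\label{spitzer}
\end{eqnarray}
Thus $1/A$ is the function $\phi(u,s)$ of Ref.\ \cite{ZMC}. The series also converges for complex $u$ with $se^{\ell|u|}<1$. Separating its even and odd parts gives, near $u=0$,
\begin{equation}
A(u,s)=\sqrt{1-sM(u)}\;\exp\Big(\sum_{j\ \rm odd}t_j(s)u^j\Big).
\label{As}
\end{equation}

For $s$ slightly below $1$, let $\kappa>0$ solve $sM(\kappa)=1$. Then $\kappa^2=(1-s)/D+\cdots$ is analytic at $s=1$. We show in the Appendix that
\begin{equation}
t_j(s)=\frac1{j\kappa^j}+\eta_j(s),
\label{split}
\end{equation}
where $\eta_j(s)$ is analytic at $s=1$ and $\eta_j(1)=\eta_j$. We also show there that
\begin{equation}
A(u,1)=u\,\sqrt{\frac{M(u)-1}{u^2}}\;\exp\Big(\sum_{j\ \rm odd}\eta_ju^j\Big).
\label{A1}
\end{equation}
In particular $E[H]=\sqrt D$.

Define the operator
\[
\cA_sG(y)=G(y)-E[s^\tau G(y-H)].
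\]
On polynomials it acts as $A(d/dy,s)$. Let $U_s$ be the renewal measure with Laplace transform $1/A(u,s)$. Its only atom is a unit mass at $0$. A locally bounded $G$ that vanishes to the left of some point is recovered as $G=U_s*\cA_sG$.

At $s=1$ we drop the subscript. The factorization then reads $G-f*G=\cA^*\cA G$, where $\cA^*G(y)=G(y)-E[G(y+H)]$. Since $H$ is bounded and has a density, Stone's decomposition holds with an exponential rate \cite[Sec.\ VII.2]{Asm}: for some $\gamma_0>0$,
\begin{equation}
U(dz)=\frac{dz}{\sqrt D}+U^0(dz)\quad(z\ge0),\qquad \int e^{\gamma_0z}\,|U^0|(dz)<\infty .
\label{stone}
\end{equation}

The third tool is algebraic. Since $p_0=1$ and $p_j'=p_{j-1}$, expanding twice along the first column gives
\begin{equation}
\Wr(1,p_1,p_3,\ldots,p_{2k-1})=W_{k-1}\qquad(k\ge0).
\label{wr1}
\end{equation}
Suppose that a polynomial of the form
\begin{equation}
Y=p_{2k+1}+\sum_{i=1}^kb_i\,p_{2i-1}-(-1)^kc
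\label{Y}
\end{equation}
vanishes at $x_0$ together with its first $k$ derivatives. Then, at $x_0$,
\begin{equation}
c\,W_{k-1}=W_{k+1},\qquad Y^{(k+1)}\,W_{k-1}=W_k .
\label{cramer}
\end{equation}
The first relation is $\Wr(p_1,\ldots,p_{2k-1},Y)=0$. The second is the expansion of $\Wr(1,p_1,\ldots,p_{2k-1},Y)=W_k$ along its last column. Conversely, Eq.\ (\ref{wr1}) shows that exactly one such $Y$ exists if $W_{k-1}(x_0)\ne0$.

\section{Calculation of the flux in odd dimensions}

Fix $0<s<1$ and let $h(r)=E[s^T]$. Then $h=1$ in the trap, while outside it $h=sPh$ and $0\le h\le s^{(r-R)/\ell}$. The left-hand side of Eq.\ (\ref{main}) equals $V(s)=\int h\,d\vec r$. Let $g$ be the projection of $h$, and put
\[
F(y)=\int_y^\infty g(y')\,dy' .
\]
This is the integral of $h$ over a half-space. It is bounded and of class $C^m$, and $F(0)=V/2$. The idea is that $F$ is a polynomial across the trap and obeys a convolution equation beyond it. Smoothness at $y=R$ then determines the polynomial.

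For $|y|\le R$, split the integral (\ref{radon}) at $r=R$. The inner part is $\pi^m(R^2-y^2)^m/m!$ and the outer part is an even polynomial of degree at most $2m-2$. So $F$ coincides on $[-R,R]$ with a polynomial
\begin{equation}
\Pi(y)=\frac V2-(-1)^m\beta\,\frac{y^{2m+1}}{(2m+1)!}+(\hbox{odd terms of lower degree}),
\label{Pi}
\end{equation}
where $\beta=(2\pi)^m(2m-1)!!$.

For $y\ge R$ the open half-space misses the trap, so $F=s\,f*F$ there. A one-dimensional walk started at $y\ge R$ stays in $[y,\infty)$ before time $\tau$. Optional stopping therefore gives
\begin{equation}
\cA_sF(y)=0\qquad(y\ge R).
\label{ladder}
\end{equation}
Differentiate this up to $m$ times and set $y=R$. The arguments $R$ and $R-H$ lie in $[-R,R]$ because $\ell<2R$, so $F$ may be replaced by $\Pi$. Hence the polynomial $\cA_s\Pi$ vanishes at $R$ together with its first $m$ derivatives.

We compute $\cA_s\Pi$ from Eq.\ (\ref{As}) with $u=d/dy$. The square root is $\sqrt{1-s}$ times a series in $d^2/dy^2$ that starts with $1$. Such a series preserves the form (\ref{Pi}), including the constant and the leading term. By Eq.\ (\ref{pj}), the exponential maps $y^j/j!$ to $p_j(y+t_1)$. Thus
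\begin{equation}
\cA_s\Pi(y)=-(-1)^m\beta\sqrt{1-s}\;Y(y+t_1),
\label{APi}
\end{equation}
where $Y$ has the form (\ref{Y}) with $k=m$, $c=V/(2\beta)$ and $x_0=R+t_1$. Equation (\ref{cramer}) now gives
\begin{equation}
V\,W_{m-1}=2\beta\,W_{m+1}.
\label{VW}
\end{equation}
Since $\omega_d=2(2\pi)^m/(2m+1)!!$, this says $V\Theta_{m-1}=\omega_d\Theta_{m+1}$.

It remains to check that $\Theta_{m-1}\ne0$. Discarding two coordinates of the walk gives an isotropic walk in dimension $d-2$ with the same $f$. So the last identity also holds for all smaller $m\geq1$, each time with a positive $V$. Starting from $\Theta_0=1$ and $\Theta_1=R+t_1>0$, induction gives $\Theta_k>0$ for $k\le m+1$. This proves Eq.\ (\ref{main}).

The density follows as well. By Eq.\ (\ref{ladder}), $\Pi-F=U_s*({\bf1}_{y>R}\,\cA_s\Pi)$ for $y>-R$. Apply $(-2\pi)^{-m}\cD^m\,d/dy$, which maps $\Pi-F$ to $h-1$, and use $\sum_ns^n\rho_n=\rho_0(1-h)/(1-s)$. For $r>R$ the result is
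\begin{equation}
\sum_{n\ge0}s^n\rho_n(r)=\rho_0\,\frac{(2m-1)!!}{\sqrt{1-s}}\;
\cD^m\Big(U_s*\big[{\bf1}_{y>R}\,Y'(y+t_1)\big]\Big)(r).
\label{profile}
\end{equation}

As a check, take $d=3$ and jumps of fixed length $\ell$, so that $E|S_1|=\ell/2$ and $E|S_1|^3=\ell^3/4$. Equation (\ref{main}) gives $\Phi_1/\rho_0=\pi R^2\ell-\pi\ell^3/12$. This is indeed the volume of the part of a ball not covered by a copy displaced by $\ell$.

\section{The stationary state}

We construct the stationary profile directly. Evaluate all polynomials at $t_j=\eta_j$, take $x_0=R-\epsilon$, and assume for now that $W_{m-2}(x_0)\ne0$. Let $Y$ be the polynomial (\ref{Y}) with $k=m-1$, so that $c=W_m/W_{m-2}$. Put
\begin{equation}
G=\sqrt D\;U*\big[{\bf1}_{y>R}\,Y(y-\epsilon)\big].
\label{G}
\end{equation}
This function vanishes for $y\le R$. It has $m$ locally bounded weak derivatives, because $Y$ has a zero of order at least $m$ at $x_0$.

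By Eq.\ (\ref{A1}), and the argument that gave Eq.\ (\ref{APi}), there is an even polynomial $Q=y^{2m}/(2m)!+\cdots$ such that
\[
\bar G=Q-(-1)^{m-1}c\,y\qquad\hbox{satisfies}\qquad \cA\bar G=\sqrt D\,Y(y-\epsilon).
\]
For $y>R$ we have $\cA G=\cA\bar G$, and $\cA^*$ only looks to the right. Hence
\begin{equation}
G-f*G=\bar G-f*\bar G=Q-f*Q\qquad(y>R).
\label{defect}
\end{equation}
The right-hand side is an even polynomial of degree $2m-2$, so $\cD^m$ annihilates it. Now extend $G$ from $y>0$ as an even function. Since $\ell<2R$, this does not change $f*G$ for $y>R$. By Eq.\ (\ref{commute}), the function
\begin{equation}
\rho(r)=\rho_0\,(2m-1)!!\;\cD^mG(r)
\label{stat}
\end{equation}
satisfies $\rho=P\rho$ outside the trap, and it vanishes inside.

To find its behaviour at infinity, return to $G$ as defined in Eq.\ (\ref{G}). Take a smooth $\zeta$ equal to $0$ for $y\le R$ and to $1$ for large $y$. Then $w=\cA(G-\zeta\bar G)$ has compact support and $m$ bounded derivatives, and $G-\zeta\bar G=U*w$. By Eq.\ (\ref{stone}), $G-\bar G$ equals a constant plus a term which is $\cO(e^{-\gamma_0y})$ together with its first $m$ derivatives. Also
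\[
\cD^m\frac{y^{2m}}{(2m)!}=\frac1{(2m-1)!!},\qquad \cD^my=(-1)^{m-1}(2m-3)!!\;y^{1-2m}.
\]
It follows that
\begin{equation}
\rho(r)=\rho_0\left[1-\frac{\Theta_m}{\Theta_{m-2}}\,r^{2-d}\right]+\cO(e^{-\gamma_0r}).
\label{rhofar}
\end{equation}
The walk is transient, and $\rho$ is bounded and tends to $\rho_0$. Optional stopping then gives $\rho=\rho_0\,{\rm Prob}(T=\infty)=\rho_\infty$. This yields the first formula in Eq.\ (\ref{radius}). The second follows from $\cD^mG(R^+)=\sqrt D\,R^{-m}Y^{(m)}(x_0)$ and Eq.\ (\ref{cramer}).

Next we derive Eq.\ (\ref{statflux}) from Eq.\ (\ref{far}), in any $d\ge3$. By Eq.\ (\ref{evol}), $\Phi_\infty$ is the integral of $(P-1)\rho_\infty$ over all space. Constants and integrable functions contribute nothing to this integral. We may therefore replace $\rho_\infty$ by $-\rho_0R_*^{d-2}\psi$, where $\psi$ is smooth and equals $r^{2-d}$ for large $r$. Green's formula on a ball, averaged over the jump length, gives $(P-1)\psi=N*\nabla^2\psi$ with a compactly supported $N$ of total mass $D$. Since $\int\nabla^2\psi\,d\vec r=-d(d-2)\omega_d$, Eq.\ (\ref{statflux}) follows.

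Finally we remove the assumption on $W_{m-2}$. A particle escapes with positive probability from every point outside the trap, so $\Phi_\infty>0$. Thus $\Theta_{m-2}>0$ implies $\Theta_m>0$. Start from $\Theta_{-1}=\Theta_0=1$ and apply this to the projections of the walk in dimensions $3,5,\ldots,d$. We get $\Theta_k>0$ for all $k\le m$, which completes the proof of (ii).

\section{The flux at long times}

In this section $p_j$ and $W_k$ are evaluated at $x=R+\eta_1(s)$ and $t_j=\eta_j(s)$. By Eq.\ (\ref{split}), passing from $\eta_j(s)$ to $t_j(s)$ multiplies the generating function (\ref{pj}) by
\[
\exp\Big(\sum_{j\ \rm odd}\frac{u^j}{j\kappa^j}\Big)=\frac{1+u/\kappa}{\sqrt{1-u^2/\kappa^2}} .
\]
The denominator is even in $u$, so it only adds earlier columns to later ones in the Wronskian. The numerator replaces $p_j$ by $p_j+p_j'/\kappa$. Equation (\ref{VW}) thus becomes
\begin{equation}
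V(s)=\frac{2\beta}{\kappa^2}\,\frac{Z_{m+1}(\kappa)}{Z_{m-1}(\kappa)},\qquad
Z_k(\kappa)=e^{\kappa x}\Wr(e^{-\kappa x},p_1,\ldots,p_{2k-1}).
\label{VZ}
\end{equation}

Each $Z_k$ is a polynomial in $\kappa$ with constant term $W_{k-1}$. Its coefficients are analytic in $s=1/M(\kappa)$, which is an even function of $\kappa$. We have shown that $W_{m-2}\neq0$ at $s=1$, so $\kappa^2V$ is analytic at $\kappa=0$. The part of $V$ that is even in $\kappa$ is therefore meromorphic in $s$, with singular part $2\beta D(W_m/W_{m-2})|_{s=1}/(1-s)$. This equals $\Phi_\infty/[\rho_0(1-s)]$, in agreement with section 4.

For the odd part we use an identity proved in the Appendix:
\begin{equation}
Z_{m+1}(\kappa)Z_{m-1}(-\kappa)-Z_{m+1}(-\kappa)Z_{m-1}(\kappa)=2(-1)^{m-1}\kappa^{2m-1}W_m^2 .
\label{casorati}
\end{equation}
It gives
\begin{equation}
V_{\rm odd}(s)=2\beta\,(-1)^{m-1}\,\frac{\kappa^{2m-3}\,W_m^2}{Z_{m-1}(\kappa)\,Z_{m-1}(-\kappa)} ,
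\label{Vodd}
\end{equation}
which is $(1-s)^{m-3/2}$ times a function analytic at $s=1$.

We must also exclude other singularities on $|s|=1$. Let $P_{\rm o}$ be $P$ restricted to $L^2(r>R)$, and let $\chi(r)$ be the probability of absorption in one step. Equation (\ref{evol}) gives
\[
\Phi_n-\Phi_{n+1}=\rho_0\,\langle\chi,P_{\rm o}^{\,n-1}\chi\rangle .
\]
The operator $P_{\rm o}$ is self-adjoint with spectrum in $[\min\hat f,1]$, and $\min\hat f>-1$. Hence $V$ is analytic in a disc of radius larger than $1$, slit along $[1,\infty)$.

For such a function, the expansion at $s=1$ can be converted term by term into an asymptotic expansion of the Taylor coefficients \cite{FO}. The term $(1-s)^{a}$ contributes $n^{-a-1}/\Gamma(-a)$ times a series in $1/n$. So $\Phi_n-\Phi_\infty$ is $n^{1/2-m}$ times such a series. Using $1/\Gamma(\frac32-m)=(-1)^{m-1}\Gamma(m-\frac12)/\pi$, the leading term of $\Phi_n/\Phi_\infty-1$ is
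\[
\frac{W_m}{W_{m-2}}\bigg|_{s=1}\frac{\Gamma(m-\frac12)}{\pi\,(Dn)^{m-1/2}}
=\frac1{\Gamma(d/2)}\left(\frac{R_*^2}{4Dn}\right)^{d/2-1}.
\]
This proves Eq.\ (\ref{long}).

In three dimensions Eq.\ (\ref{Vodd}) is simply $V_{\rm odd}=4\pi[R+\eta_1(s)]^2/\kappa$. Inserting $D\kappa^2=(1-s)+[1-\mu_4/(6\sigma^4)](1-s)^2+\cdots$, and taking $\eta_1'(1)$ from Eq.\ (\ref{etas}), we obtain the first term beyond Eq.\ (\ref{zmc}):
\[
a_1=\frac{3\sigma^4-\mu_4}{24\sigma^4}-\frac1{\pi(R-\epsilon)}\int_0^\infty\frac{dk}{k^2}
\left[\frac1{1-\hat f(k)}-\frac1{Dk^2}-\frac{\mu_4}{6\sigma^4}\right].
\]

\section{Even dimensions}

For even $d$ the projection is no longer a polynomial across the trap. We show instead that, at fixed $f$, every order in $1/R$ depends polynomially on $\alpha=m(m-1)$. The odd dimensions then determine the polynomials.

Let $m=(d-1)/2$ with any $d\ge2$. Jumps of fixed length $L$ have $f(z)=f_L(z)\propto(L^2-z^2)^{m-1}$ on $|z|<L$. Such a jump takes the radius $r>2\ell$ to $r'$, where $r'^2=r^2+L^2+2rL\cos\theta$ and $\cos\theta$ has density proportional to $(\sin\theta)^{2m-2}$. Changing variables, the density of $r'$ is
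\[
\left(\frac{r'}r\right)^{m}f_L(r-r')\left[1-\frac{L^2-(r-r')^2}{4rr'}\right]^{m-1}.
\]
Put $If(z)=\int_{|z|}^\infty2yf(y)\,dy$. Then $(L^2-z^2)^jf_L=m(m+1)\cdots(m+j-1)\,I^jf_L$. Expanding the bracket and averaging over $L$, we find that $r^mP\rho=K_\alpha(r^m\rho)$, where $K_\alpha$ has the kernel
\begin{equation}
K_\alpha(r,r')=\sum_{j\ge0}\frac{(I^jf)(r-r')}{j!\,(4rr')^j}\prod_{i=0}^{j-1}\big[i(i+1)-\alpha\big].
\label{kernel}
\end{equation}
For $j\ge1$ we have $0\le I^jf\le\ell^{2j-1}/(j-1)!$, and the product is at most $C_\alpha\,j!\,(j-1)!$ in absolute value. The series thus converges geometrically and defines $K_\alpha$ for every real $\alpha$.

Let $v_\lambda$ solve $v''=\alpha v/r^2$ with $v(R)=\lambda$ and $v'(R)=1$. Let $\cB_\gamma$ be the space of functions of $z=r-R>0$ with finite norm $\sup_z e^{\gamma z}|b(z)|$. We seek a number $\lambda$ and a boundary layer $b\in\cB_\gamma$ such that
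\begin{equation}
b=K_\alpha\big({\bf1}_{z>0}\,b-{\bf1}_{z\le0}\,v_\lambda\big)\qquad(z>0).
\label{layer}
\end{equation}

For the physical value of $\alpha$, this solves the stationary problem. Indeed $r^{-m}v_\lambda$ is then harmonic, so $K_\alpha v_\lambda=v_\lambda$ by the mean value property. Hence $r^{-m}(v_\lambda+b)$, extended by zero into the trap, is stationary. For $d\ge3$ it is a multiple of $\rho_\infty$, by optional stopping. For $d=2$ it is the logarithmically growing solution, which is unique up to a factor because the walk is recurrent. In both cases $R_*$ is the zero of $v_\lambda$. We take this zero as the definition of $R_*$ for other values of $\alpha$.

Equation (\ref{layer}) is a linear equation $\cL_R(b,\lambda)=w_R$, where $\cL_R$ maps $\cB_\gamma\oplus\mathbb R$ to $\cB_\gamma$ and $w_R$ is supported in $[0,\ell]$. At $R=\infty$ we have $v_\lambda=\lambda+z$ and
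\[
\cL_\infty(b,\lambda)=q-f*({\bf1}_{z>0}\,q),\qquad q=b+\lambda .
\]
This operator has a bounded inverse for $0<\gamma\le\gamma_0$. It is injective because $q$ is bounded and the walk $S_n$ leaves any half-line. To solve $\cL_\infty(b,\lambda)=w$, put
\[
w_1(z)={\bf1}_{z>0}\int w(z+z')\,U(dz'),\qquad q=U*w_1 .
\]
Then $\cA^*\cA q=w$ for $z>0$. By Eq.\ (\ref{stone}), $w_1\in\cB_\gamma$, and $q$ is a constant plus an element of $\cB_\gamma$, both bounded by a multiple of the norm of $w$.

By Eq.\ (\ref{kernel}) and the equation for $v_\lambda$, we have $\cL_R-\cL_\infty=\cO(R^{-2})$ in norm. So for large $R$ the inverse of $\cL_R$ exists and is uniformly bounded. Now expand $(rr')^{-j}$, and $v_\lambda$ on $-\ell\le z\le0$, in powers of $1/R$. The coefficients and remainders grow at most polynomially in $z$, so they define bounded maps from $\cB_\gamma$ to $\cB_{\gamma'}$ for any $\gamma'<\gamma$. We can therefore solve Eq.\ (\ref{layer}) order by order with $\cL_\infty^{-1}$, and each term lies in every $\cB_\gamma$ with $\gamma<\gamma_0$. The series truncated after $R^{-k}$ satisfies the equation up to $\cO(R^{-k-1})$ in $\cB_{\gamma_0/2}$. It therefore differs from the true solution by the same order.

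In these expansions each factor $\alpha$ comes with at least two factors $1/R$, and $\cL_\infty$ does not contain $\alpha$. The same is then true of the expansion of $\lambda$, and of the simple zero of $v_\lambda=\lambda+z+\cO(R^{-2})$. Hence
\begin{equation}
R_*\sim R-\lambda_0+\sum_{k\ge2}c_k(\alpha)\,(R-\lambda_0)^{-k},
\label{general}
\end{equation}
where $\lambda_0$ is independent of $\alpha$ and $c_k$ is a polynomial of degree at most $k/2$.

To identify $c_k$, keep $f$ fixed and let $m$ be any positive integer, with $\alpha=m(m-1)$. Some care is needed, because $f$ need not come from a walk in dimension $2m+1$. Nevertheless Eq.\ (\ref{commute}) remains true in the form
\begin{equation}
K_\alpha(r^m\cD^mG)=r^m\,\cD^m(f*G)\qquad(r>2\ell).
\label{commute2}
\end{equation}
Indeed, both sides are linear in $f$ and continuous in the $L^1$ norm, and they agree for the densities $f_L$ of dimension $2m+1$ with $0<L\le\ell$. These densities span a dense subspace of the even functions in $L^1[-\ell,\ell]$. To see this, note that a bounded even function orthogonal to all of them vanishes, by differentiating $m$ times with respect to $L^2$.

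The construction of $G$ and $\bar G$ in section 4 is purely one-dimensional. It requires only $\Theta_{m-2}\ne0$, which holds for large $R$. By Eqs.\ (\ref{defect}) and (\ref{commute2}), the pair
\[
v=r^m\cD^m\bar G\;\propto\;r^m-\frac{\Theta_m}{\Theta_{m-2}}\,r^{1-m},\qquad b=r^m\cD^m(G-\bar G)
\]
solves Eq.\ (\ref{layer}) after division by $v'(R)$, with $b\in\cB_{\gamma_0/2}$. By uniqueness, $R_*^{2m-1}=\Theta_m/\Theta_{m-2}$ at $\alpha=m(m-1)$.

Taking $m=1$ gives $\lambda_0=\epsilon$, and the values $m\le\lfloor k/2\rfloor+1$ fix $c_k$. This proves Eq.\ (\ref{series}). From Eq.\ (\ref{d57}), the values of $(c_2,c_3,c_4,c_5)$ at $\alpha=0,2,6$ are
\[
(0,0,0,0),\qquad(-\eta_3,0,0,-\eta_3^2),\qquad(-3\eta_3,0,9\eta_5,-27\eta_3^2).
\]
Interpolation gives Eq.\ (\ref{explicit}) and completes the proof of (iv).

An independent check is provided by $\hat f=1/(1+k^2)$, although these jumps are unbounded. Here $\eta_j=-1/j$, and the stationary equation becomes $\nabla^2u={\bf1}_{r<R}\,u$ for $u=P\rho$. In $d=2$ this gives, in terms of modified Bessel functions,
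\[
\ln\frac R{R_*}=\frac{I_0(R)}{RI_1(R)}
=\frac1R+\frac1{2R^2}+\frac3{8R^3}+\frac3{8R^4}+\frac{63}{128R^5}+\frac{27}{32R^6}+\cdots .
\]
Equation (\ref{explicit}) with $\alpha=-1/4$ reproduces all six terms.

The same interpolation gives the flux at a fixed step in even dimensions. From Eq.\ (\ref{evol}),
\[
\Phi_n=\rho_0\,d\,\omega_d\int r_0^m\,K_\alpha(r_0,r_1)\cdots K_\alpha(r_{n-1},r_n)\,r_n^m\;dr_0\cdots dr_n ,
\]
over $r_0,\ldots,r_{n-1}>R\ge r_n$. Here $|r_i-R|\le n\ell$. So $\Phi_n/(\rho_0d\,\omega_dR^{d-1})$ is a power series in $1/R$ that converges for $R>(n+1)\ell$, and its $k$th coefficient is a polynomial in $m$ of degree at most $k$.

For integer $m$, both the integral and the coefficient of $s^n$ on the right of Eq.\ (\ref{main}) are continuous polynomial functionals of $f$. They give the same $\Phi_n$ on mixtures of the $f_L$. They therefore do so on the closed affine hull of these mixtures, which contains every even density on $[-\ell,\ell]$. The $k$th coefficient is thus obtained by interpolating Eq.\ (\ref{main}) from $m=1,\ldots,k+1$.

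\section{Conclusions}

The flux problem for discrete jumps is exactly solvable in all odd dimensions. The radial kernel is not a convolution for $d>3$, but integration over half-spaces produces one, at the price of $m+1$ unknown constants. Smoothness at the surface of the trap fixes these constants and leads to Eq.\ (\ref{main}).

The solution shows which features of three dimensions are special. For $d=3$ the Milne length is independent of $R$, because $\alpha=0$. In other dimensions it has the curvature corrections (\ref{explicit}), which begin at order $R^{-2}$. The surface density depends on the jumps only through $\sigma$ when $d=3$, whereas for $d=5$ it equals $3\rho_0\sigma(R-\epsilon)/(\sqrt2R^2)$. On the other hand, a single effective radius controls both leading terms of the flux in every odd dimension.

Two limitations remain. In even dimensions we have obtained an asymptotic series for $R_*$ and a convergent series for each $\Phi_n$ at large $R$, but neither a closed form nor the long-time expansion. Also, as in Ref.\ \cite{ZMC}, the jumps must be shorter than the diameter of the trap. Without this condition the two ends of the interval $[-R,R]$ are coupled.

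\appendix
\section{Proof of Eqs.\ (\ref{split}), (\ref{A1}) and (\ref{casorati})}

Proof of Eqs.\ (\ref{split}) and (\ref{A1}): Put
\[
\Lambda(k,s)=\ln\frac{1-s\hat f(k)}{D(k^2+\kappa^2)} .
\]
The ratio is analytic in $k$, and in $s$ near $1$, because the numerator is an entire function of $k^2$ that vanishes at $k^2=-\kappa^2$. At $s=1$ it is positive for real $k$. Moreover $\hat f\to0$ at infinity, uniformly in horizontal strips. So for small $\delta$, $\Lambda$ is analytic for $|{\rm Im}\,k|\le\delta$ and $|s-1|\le\delta$. It is even in $k$ and grows only logarithmically.

In the integral (\ref{spitzer}), the factor $D(k^2+\kappa^2)$ contributes $\ln[\sqrt D\,(u+\kappa)]$. In the remaining part take $0<u<\delta$ and move the contour up past the pole $k=iu$. This gives
\[
\ln A(u,s)=\ln[\sqrt D\,(u+\kappa)]+\frac12\Lambda(iu,s)
+\frac u{2\pi}\int_{\mathbb R+i\delta}\frac{\Lambda(k,s)}{k^2+u^2}\,dk .
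\]
The second term is even in $u$ and the third is odd. Comparing odd Taylor coefficients gives Eq.\ (\ref{split}), with
\begin{equation}
\eta_j(s)=\frac{(-1)^{(j-1)/2}}{2\pi}\int_{\mathbb R+i\delta}\frac{\Lambda(k,s)}{k^{j+1}}\,dk .
\label{etas}
\end{equation}
This is analytic at $s=1$. The powers $k^{-2},k^{-4},\ldots$ integrate to zero along the contour. We may therefore subtract the Taylor polynomial and return to the real axis, which at $s=1$ gives Eq.\ (\ref{etaj}). Letting $s\uparrow1$ in the formula for $\ln A$ gives Eq.\ (\ref{A1}).

Proof of Eq.\ (\ref{casorati}): For $k\ge1$ write $[a,b,\ldots]=\Wr(p_1,\ldots,p_{2k-1},a,b,\ldots)$. Jacobi's identity $W_k\,[a,b]=\Wr([a],[b])$ implies
\[
[a]\,[b,c]+[b]\,[c,a]+[c]\,[a,b]=0 .
\]
Take $a=1$, $b=e^{-\kappa x}$ and $c=p_{2k+1}$. Reordering columns and expanding as in Eq.\ (\ref{wr1}), we find
\[
\begin{array}{ll}
{[a]}=(-1)^kW_{k-1},\qquad & [b,c]=(-1)^k\,b\,Z_{k+1},\\
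{[b]}=(-1)^k\,b\,Z_k, & [c,a]=(-1)^{k+1}W_k,\\
{[c]}=W_{k+1}, & [a,b]=-\kappa^2\,b\,Z_{k-1}.
\end{array}
\]
Hence
\begin{equation}
W_{k-1}Z_{k+1}=W_kZ_k+\kappa^2W_{k+1}Z_{k-1}.
\label{rec}
\end{equation}

Let $C_k=Z_k(\kappa)Z_{k-1}(-\kappa)-Z_k(-\kappa)Z_{k-1}(\kappa)$. Since $Z_0=1$ and $Z_1=1+\kappa x$, we have $C_1=2\kappa W_1$. Equation (\ref{rec}) gives $W_{k-1}C_{k+1}=-\kappa^2W_{k+1}C_k$, so by induction
\[
C_k=2(-1)^{k-1}\kappa^{2k-1}W_kW_{k-1}.
\]
By Eq.\ (\ref{rec}) again, $W_{m-1}$ times the left-hand side of Eq.\ (\ref{casorati}) equals $W_mC_m$. These are polynomial identities, so we may cancel $W_{m-1}$, and Eq.\ (\ref{casorati}) follows.

\end{document}
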